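\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{The second most uniform triangulated circle packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, apart from the hexagonal packing, there are exactly two triangulated circle packings of the plane with radius ratio at least $0.648$, up to similarity.
\end{abstract}

\maketitle

\section{Introduction}

The study of packings by discs of nearly equal size goes back to L.~Fejes T\'oth \cite{FT}. A packing is \emph{triangulated} if the segments joining the centers of tangent discs form a locally finite triangulation of the plane, called its \emph{nerve}. Its \emph{ratio} is the infimum of the radii divided by their supremum. The hexagonal packing has ratio $1$, and for more than fifty years the best other example was Fejes T\'oth's, with ratio $0.6375\dots$. It was overtaken by number 53 in the list of three-size packings of Fernique, Hashemi and Sizova \cite{FHS}, with ratio $0.6510501\dots$. This packing was conjectured to be optimal in \cite{CP,CZ}. Z.~Zhang \cite{Z} recently proved the conjecture, showing that it is the only non-hexagonal triangulated packing with ratio at least $0.65105$.

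This leaves the problem of what comes next. Fernique \cite{F} reports an exhaustive search which bounds the ratio by $0.6486$ for four sizes and by $0.6258$ for five. Such a search says nothing about packings with more sizes, or infinitely many, and we know of no classification reaching below $0.65105$. In this paper we determine the second largest ratio and the packing which attains it.

\medskip\noindent\textbf{Theorem.}
\emph{A triangulated packing of the plane with ratio at least $0.648$ is similar to one of the following: the hexagonal packing; packing 53, denoted by $\mathcal P_1$, with ratio $0.6510\dots$; or the four-size packing $\mathcal P_2$ of Section 2, with ratio $0.6485\dots$.}
\medskip

Similarities may reverse orientation. We assume neither periodicity nor finiteness of the set of radii. The ratio of $\mathcal P_2$ matches Fernique's figure for four sizes, and we do not claim that the packing itself is new.

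As proposed by Connelly and Zhang \cite{CZ}, we exclude local configurations until the nerve is forced. The proof does not use \cite{Z} or a computer search, and its numerical inequalities can be checked on a calculator. We construct the two packings in the next section and derive estimates in the two sections after it. Then we find the neighbors of the discs of degree five and seven, and assemble them into an Archimedean tiling.

\section{Construction}

The centers of three mutually tangent discs with radii $x,y,z$ form a triangle. Its angle $\theta(x;y,z)$ at the first center satisfies
\begin{equation}\label{angle}
\cos\theta(x;y,z)=1-\frac{2yz}{(x+y)(x+z)}.
\end{equation}
It decreases in $x$ and increases in $y$ and $z$. We call a vertex of degree $5$, $6$ or $7$ a \emph{five}, a \emph{six} or a \emph{seven}.

Take one of the Archimedean tilings $(4.8.8)$ and $(4.6.12)$. Its vertices can be labeled $5$ and $7$ so that the labels alternate around every tile. We triangulate the tiles as follows.
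\begin{itemize}
\item In a square, join the two corners labeled $7$.
\item In a hexagon, put one vertex and join it to all corners.
\item In an octagon, choose two opposite corners labeled $7$. They divide the boundary into two arcs, each containing five corners including its ends. Put two adjacent vertices inside, and join each to the corners of one arc.
\item In a dodecagon, put a ring of six vertices around a central vertex joined to all of them. Join each ring vertex to one corner labeled $5$ and to the two corners beside it.
\end{itemize}
In $(4.8.8)$ we require that each vertex labeled $7$ be chosen in exactly one of its two octagons. The octagons form a square lattice, and each side shared by two of them has one end labeled $7$. So the requirement means that horizontal and vertical choices alternate as on a checkerboard.

In the resulting triangulations the labels are the degrees, and all new vertices are sixes. The two labelings of a tiling differ by a reflection, and the two checkerboards by a quarter turn. Thus each tiling gives one triangulation up to isomorphism. We call it $T_1$ for $(4.8.8)$ and $T_2$ for $(4.6.12)$.

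Give radius $1$ to the sevens and radius $s<1$ to the fives. If the sixes in a $k$-gon have radius $r$, the angle sum at those adjacent to its boundary is $A_k(r,s)$, where
\begin{align*}
A_6(r,s)&=6\theta(r;s,1),\\
A_8(r,s)&=4\theta(r;s,1)+2\theta(r;r,1),\\
A_{12}(r,s)&=2\theta(r;s,1)+2\theta(r;r,1)+2\pi/3.
\end{align*}
These functions decrease in $r$, and each equals $2\pi$ at a unique $r=r_k(s)\in(s,1)$. The angle sum at a five adjacent to sixes of radii $r,r'$ is
\[
A_5(s;r,r')=\theta(s;1,1)+2\theta(s;1,r)+2\theta(s;1,r').
\]
Now $A_5(s;r_8(s),r_8(s))-2\pi$ changes sign between $s=0.6510$ and $0.6511$. Likewise $A_5(s;r_6(s),r_{12}(s))-2\pi$ changes sign between $s=0.6485$ and $0.6486$. At these roots we have
\[
T_1:\ s\approx0.65105,\ r_8\approx0.8343;\qquad
T_2:\ s\approx0.64851,\ r_6\approx0.7959,\ r_{12}\approx0.8588.
\]
In either case all sevens have the same angle sum, which is $2\pi$ by the Gauss--Bonnet formula on a quotient torus. The triangles therefore form a complete, simply connected flat surface. We obtain packings $\mathcal P_1$ and $\mathcal P_2$ of the plane with nerves $T_1$ and $T_2$.

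\section{Flowers}

From now on we fix a triangulated packing with radii in $[0.648,1]$. The \emph{depth} of a vertex of radius $r$ is $-\log r$. It lies in $[0,D]$, where
\[
D=0.434.
\]
In inequalities we use the same letter for a vertex and its depth. The neighbors of a vertex, in cyclic order, are its \emph{petals}. The cyclic list of their degrees, up to reversal, is its \emph{word}. By \eqref{angle} all angles lie between $46^\circ$ and $75^\circ$, so every vertex is a five, a six or a seven.

We first recall an argument of He \cite{He}. If $\rho$ is the inradius of a face, then
\[
\frac{\partial\theta(x;y,z)}{\partial\log y}=\frac{\rho}{x+y},
\]
which is symmetric in $x$ and $y$. Take two assignments of radii in $[0.648,1]$ to our nerve, and let $\varphi$ be the logarithm of their quotient. Integrate along the segment between their logarithms and use scale invariance. The difference of their angle sums at $v$ takes the form $\sum_u c_{uv}(\varphi(u)-\varphi(v))$, with bounded conductances $c_{uv}=c_{vu}>0$.

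Only $O(R)$ edges meet a circle of radius $R\ge1$, so this network is recurrent by the Nash-Williams criterion \cite[Section 2.5]{LP}. Bounded harmonic functions on it are constant. Hence two packings with the same nerve and with radii in $[0.648,1]$ are similar.

Comparison with constant radii shows that the depth is harmonic at every six. If all vertices are sixes, the packing is therefore hexagonal, and we exclude this case from now on. Stopping the random walk when it leaves a set gives the following \emph{maximum principle}. On any set $U$ of sixes, the depth lies between its infimum and its supremum over the vertices outside $U$ adjacent to $U$.

We next compare the depth of a vertex with those of its petals. Averaging inequalities of this kind appear in \cite{BFP}. For a face with depths $v,p,p'$, put
\[
m=v-\frac{p+p'}2,\qquad w=\frac{p-p'}2,\qquad \kappa=e^{-m}.
\]
The angle $\theta$ at $v$ satisfies $\cot^2(\theta/2)=\kappa^2+2\kappa\cosh w$. Let $\Theta=2\sqrt3\,(\theta-\pi/3)$, and let $g(m)$ be its value at $w=0$. Then $g(0)=0$, $g'(0)=2$, and
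\[
g'=\frac{4\sqrt3}{1+\kappa}\sqrt{\frac{\kappa}{\kappa+2}},\qquad
h:=\frac{g''}{g'}=\frac{\kappa}{1+\kappa}+\frac{\kappa}{2\kappa+4}-\frac12.
\]
On $[-D,D]$ we have $0<h<1/3$ and $h'<-1/5$. So $g''$ is positive and decreasing, and $(g(m)-2m)/m^2$ is decreasing too. Evaluation at the endpoints gives
\begin{equation}\label{g}
2m\le g(m)\le2m+0.213\,m^2,\qquad g(D)<0.8901,\qquad \frac{g'}{1+\kappa}<1.263.
\end{equation}
The derivative of $-\Theta$ with respect to $\cosh w$ is positive. It is largest at $w=0$, where it equals $g'/(1+\kappa)$. Since $\cosh w-1\le0.502\,w^2$, we obtain
\begin{equation}\label{face}
g(m)-0.16\,(p-p')^2\le\Theta\le g(m).
\end{equation}

Let $v$ have petals $p=(p_1,\dots,p_n)$, and write
\[
\Sigma=\sum p_i,\qquad E=\sum(p_i-p_{i+1})^2,\qquad
F(p)=\Sigma+0.08E,\qquad G(p)=\Sigma+0.085E.
\]
Summing over the faces at $v$, we have $\sum m_i=nv-\Sigma$ and $\sum\Theta_i=2\pi(6-n)/\sqrt3$.

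If $n=5$, then $\sum g(m_i)\ge2\pi/\sqrt3>4g(D)$, so every $m_i$ is positive. Convexity gives $g(m_i)\le m_i\,g(D)/D$. Hence
\begin{equation}\label{five}
5v\ge1.768+\Sigma,\qquad\text{and so}\qquad \Sigma\le B:=0.402.
\end{equation}
No two fives are adjacent, since the shallower one would satisfy $4v\ge1.768>4D$.

If $n=6$, put $X=6v-\Sigma$. As $v-D\le m_i\le v$, we have $m_i^2\le(2v-D)m_i+D^2/4$. Thus \eqref{g} and \eqref{face} give
\[
2X-0.16E\le0\le2X+0.213\,(D|X|+1.5D^2),
\]
and therefore
\begin{equation}\label{six}
\Sigma-0.032\le6v\le F(p).
\end{equation}

If $n=7$, we bound $g$ below by its tangent line at $m_0=-\log(1/\sin(\pi/7)-1)$. There $7g(m_0)=-2\pi/\sqrt3$, $7m_0<-1.862$ and $g'(m_0)>1.888$. Also $E\le6D^2$ for $n=6$ and $7$. This gives
\begin{equation}\label{seven}
G(p)\ge1.862+7v,\qquad \Sigma\ge1.765+7v.
\end{equation}

All partial derivatives of $F$ and $G$ on $[0,D]^n$ lie between $0.85$ and $1.15$. We may therefore replace petals by upper bounds for them. Moreover the term $7v$ absorbs a small error in these bounds. For a seven $v$ and $b\in[0,D]^7$,
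\begin{equation}\label{test}
\text{if $p_i\le b_i+v/5$ for all $i$, then $G(b)\ge1.862$.}
\end{equation}

\section{Depths}

Let $x$ be a six or a seven, and let $j$ be the number of fives among its petals. They divide the other petals into runs, which we call \emph{gaps}. A petal in a gap is \emph{inner} if it is not next to a five. It is an \emph{end} if it is next to exactly one five. By \eqref{five}, the two petals on either side of a five have total depth at most $B-x$.

Let $N$ be the supremum of the depths of all sevens and of all sixes with $j\le2$. A petal in a gap of length at least two has itself two consecutive petals which are not fives. So its depth is at most $N$.

By \eqref{seven}, a seven has depth at most $0.182$. For a six $x$, we use \eqref{six} and $0.08E<0.091$ to get
\begin{align*}
8x&\le2D+2B+N+0.091&&(j=2),\\
7x&\le D+B+3N+0.091&&(j=1).
\end{align*}
The maximum principle takes care of the sixes with $j=0$. Hence
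\[
N\le\max\{0.182,\ (1.763+N)/8,\ (0.927+3N)/7\},
\]
which gives $N\le0.252$.

Let $L$ be a seven. If $j=3$, then $\Sigma\le3D+2(B-L)$. If $j\le2$, then $\Sigma\le2D+(B-L)+3\cdot0.252$. By \eqref{seven}, every seven has depth at most
\[
\tau=0.038.
\]

We now bound the inner and end petals $x$ of $L$. For this we may assume that $x$ is a six with $x\ge0.15$. Then its petals other than fives have depth at most $0.252$. The term $0.08E$ at $x$ is therefore at most $0.031$, $0.051$ or $0.071$, according as $x$ has $j=0$, $1$ or $2$.

If $x$ is an inner petal of $L$, then $L$ is an inner petal of $x$. The three values of $j$ give respectively
\begin{gather*}
6x\le L+5N+0.031,\qquad 7x\le L+D+B+2N+0.051,\\
8x\le L+2D+2B+0.071.
\end{gather*}

If $x$ is an end, it has consecutive petals $S,L,c$, where $S$ is a five and $c$ is the next petal in the gap of $L$. If $j=1$, then $7x\le D+B+2N+c+0.051$. If $j=2$, then
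\[
8x\le2D+2B+0.071\qquad\text{or}\qquad 7x\le2D+B+L+c+0.071,
\]
according as the second five is next to $c$ or not. When $x$ is the deepest petal of the gap, we have $c\le x$.

Altogether, the petals of a seven $L$ satisfy
\begin{equation}\label{petals}
x\le0.218+L/6\ \text{ if $x$ is inner},\qquad
x\le0.232+L/6\ \text{ if $x$ is an end}.
\end{equation}

\section{Discs of Degree Five}

Suppose that a five $S$ has three consecutive petals $L',L,L''$ which are sevens. Then $L$ has petals $(L',S,L'',p_1,p_2,p_3,p_4)$. If at most one $p_i$ is a five, then $\Sigma\le2D+2\tau+3N\le1.7$, contrary to \eqref{seven}. Up to reversal, the fives among the $p_i$ are thus $p_1,p_3$ or $p_1,p_4$.

In the first case, put $a=\min(p_4,0.232)$. We can apply \eqref{test} to
\[
b=(\tau,D,\tau,D,B-a,D,a).
\]
Here $\Sigma=1.78$ and $E<0.69$, so $G(b)<1.84$, a contradiction.

In the second case, $L$ lies between two fives among the petals of $L'$. If $L'$ has no third five, its petal sum is at most $2D+L+4N$. If it has one, its petal sum is at most $3D+L+B+0.232$, by \eqref{five} and \eqref{petals}. So \eqref{seven} gives $7L'\le L+0.171$, and the same holds for $L''$.

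Now divide all radii by that of $L$. The radii of $L',L''$ then exceed $0.975$, those of $p_2,p_3$ exceed $0.792$, and those of the fives are at least $0.648$. The angle sum at $L$ is at least
\[
4\theta(1;0.975,0.648)+2\theta(1;0.648,0.792)+\theta(1;0.792,0.792)>360.1^\circ,
\]
again a contradiction. We have shown that
\begin{equation}\label{no777}
\text{the word of a five does not contain $777$.}
\end{equation}

Next we examine a seven with $j\le2$. Since $G(D,0.232,\dots,0.232)<1.84$, it has $j=2$ by \eqref{test} and \eqref{petals}. Its gaps have lengths $2,3$ or $1,4$. Suppose that it has an inner petal $x\le0.142$.

If the lengths are $2,3$, the four ends form two pairs, each flanking a five. In \eqref{test} we can bound each pair by two numbers in $[0.17,0.232]$ with sum $B$. Then
\[
G(b)\le2D+2B+0.142+0.085\,(4\cdot0.264^2+3\cdot0.09^2)<1.85,
\]
which is impossible.

So the petals are $(S,y,S',a,x,x',a')$, where $S,S'$ are fives. We compute
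\[
G(D,\,0.17,\,D,\,0.232,\,0.142,\,0.218,\,0.232)<1.882.
\]
Let $\alpha,\xi,\xi',\alpha'$ be the amounts by which $a,x,x',a'$ fall short of the last four entries, with value zero when there is no shortfall. Both $y+a$ and $y+a'$ are at most $B$, so $y\le0.17+\min(\alpha,\alpha')$. By \eqref{test},
\[
1.862\le1.882+1.15\min(\alpha,\alpha')-0.85\,(\alpha+\xi+\xi'+\alpha').
\]
Hence $0.55\alpha+0.85(\xi+\xi')\le0.02$. This proves the following.
\begin{equation}\label{inner}
\parbox{0.84\textwidth}{Every inner petal $x$ of a seven satisfies $x\ge0.118$. If $x\le0.142$, then the two petals next to it have depth at least $0.19$.}
\end{equation}

We turn to lower bounds. Fives exist, since not all vertices are sixes and every seven has $j\ge2$. Let $\sigma$ and $\mu$ be the infima of the depths of the fives and of the sixes. By \eqref{no777}, every five has at least two sixes as petals, so
\[
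5\sigma\ge1.768+2\mu.
\]

Call a six \emph{ordinary} if it is not an inner petal of a seven. Among the petals of an ordinary six $x$, every seven is next to a five. If $j=0$, all its petals are therefore sixes. If $j=1$, at least three are sixes, and $6x\ge\sigma+3\mu-0.032$. If $j\ge2$, then $6x\ge2\sigma-0.032$.

Apply the maximum principle to the ordinary sixes with $j=0$, and use \eqref{inner} for the sixes which are not ordinary. We find that $\mu\ge0.118$ or $3\mu\ge\sigma-0.032$. The latter implies $13\mu\ge1.608$. In both cases,
\begin{equation}\label{lower}
\mu\ge0.118,\qquad\sigma\ge0.4008.
\end{equation}

Suppose now that a five has two consecutive petals $x\le\tilde x$ which are sixes. By \eqref{no777} it has a third six as a petal. Hence $x+\tilde x\le B-\mu\le0.284$, and $x\le0.142$.

If $x$ is ordinary, its petals other than this five and $\tilde x$ include either another five or three sixes. If $x$ is not ordinary, \eqref{inner} supplies two petals of $x$ which are not fives and have depth at least $0.19$. Neither of them is $\tilde x$, because $0.118+0.19>0.284$. In every case \eqref{six} gives
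\[
6x\ge0.4008+\tilde x+0.354-0.032.
\]
Thus $x>0.144$, a contradiction.

The word of a five therefore contains neither $66$ nor $777$. We conclude that
\begin{equation}\label{word5}
\text{every five has the word $77676$.}
\end{equation}

\section{Discs of Degree Seven}

By \eqref{word5}, every five among the petals of a six is flanked by two sevens. The petals of a six with $j=1$ or $2$ are thus bounded by one of
\[
(\tau,D,\tau,N,N,N),\qquad(\tau,D,\tau,D,\tau,N),\qquad(\tau,D,\tau,\tau,D,\tau).
\]
At $N=0.208$ the three values of $F$ are below $1.245<6\cdot0.208$, and they grow more slowly than $6N$. The maximum principle therefore improves our bound to
\[
N\le\nu:=0.208.
\]

Suppose that a seven $L$ has $j=2$. If one of its petals is a seven, then
\[
\Sigma\le2D+\tau+\max(4\nu,\ B+2\nu)=1.738,
\]
contrary to \eqref{seven}. So its gaps consist of sixes. In estimating them by \eqref{six} we replace the depth of $L$ by $0$. This causes an error of at most $1.15L/6\le L/5$, which \eqref{test} allows. We omit this error from the bounds in the rest of this section.

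An end of $L$ has petals $(L,S,L',q,z,c)$, where $S$ is a five, $L'$ a seven and $c$ a six. Here $z$ is not a five, and $z$ is a seven if $q$ is a five. Since
\[
F(0,D,\tau,D,\tau,\nu)<1.211,\qquad F(0,D,\tau,\nu,\nu,\nu)<1.130,
\]
the end has depth at most $0.202$, and at most $0.189$ if $z$ is a six.

An inner petal of $L$ has petals $(L,a,z,q,z',c)$, where $a,c$ are sixes. Neither $z$ nor $z'$ is a five, and both are sevens if $q$ is a five. Since
\[
F(0,\nu,\tau,D,\tau,\nu)<0.963,\quad F(0,\nu,\tau,\nu,\nu,\nu)<0.882,\quad F(0,\nu,\nu,\nu,\nu,\nu)<1.047,
\]
the inner petal has depth at most $0.175$, and at most $0.161$ unless both $z$ and $z'$ are sixes.

If the gaps of $L$ have lengths $2,3$, then \eqref{test} is contradicted by one of
\begin{align*}
G(D,\,0.202,\,0.202,\,D,\,0.202,\,0.161,\,0.202)&<1.856,\\
G(D,\,0.202,\,0.202,\,D,\,0.189,\,0.175,\,0.189)&<1.845.
\end{align*}
If they have lengths $1,4$, we use
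\[
G(D,\,0.2,\,D,\,0.202,\,0.175,\,0.175,\,0.202)<1.841.
\]
The petal in the short gap may exceed $0.2$ by some $\delta>0$. But then both ends are at most $0.202-\delta$, and these three changes together decrease $G$. So this case is impossible too.

Thus every seven $L$ has petals
\[
(S_1,y,S_2,y',S_3,p,p'),
\]
where the $S_i$ are fives. In particular every six is ordinary. In the word of a six, each $5$ lies between two $7$'s and each $7$ is next to a $5$. The possible words are
\begin{equation}\label{word6}
757575,\qquad757576,\qquad757757,\qquad757666,\qquad666666.
\end{equation}

We next show that at most one petal of $L$ is a seven. The pairs $\{y,y'\}$, $\{y',p\}$ and $\{p',y\}$ are excluded by \eqref{no777}.

If $p$ and $p'$ are sevens, we may take $L$ to be the deepest of $L,p,p'$. Then $\Sigma\le3D+B+2L=1.704+2L$, contrary to \eqref{seven}.

Up to reversal, it remains to consider the case where $y',p'$ are sevens and $y,p$ are sixes. The word of $p$ then contains $77$, so it is $757757$. Hence
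\[
6p\le F(0,D,\tau,\tau,D,\tau)<1.035,\qquad 6y\le F(0,D,\tau,D,\tau,D)<1.459.
\]
But $G(D,0.244,D,\tau,D,0.173,\tau)<1.849$, contrary to \eqref{test}.

\section{Tiles}

Cut the plane along all edges joining a five to a seven, and call the pieces \emph{tiles}. Three corners of tiles meet at each five and at each seven.

A six with the word $757575$ lies in a hexagon. If a six has the word $757576$, then the adjacent six has $767$ in its word. By \eqref{word6} it has the same word, and the two lie in an octagon. Both kinds of tile are triangulated as in Section 2.

Let $Q$ be such a hexagon or octagon. Mark a side of $Q$ if the face across it has degrees $5,7,7$. By \eqref{word5}, exactly one side is marked at each corner of $Q$ which is a five. At a corner which is a seven at most one side is marked, because at most one of its petals is a seven. The two kinds of corners alternate, so exactly one side is marked at each seven of $Q$ as well.

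Return to the petals $(S_1,y,S_2,y',S_3,p,p')$ of a seven. Suppose that $y$ and $y'$ are both sixes. Their words contain $575$, so each lies in a hexagon or an octagon. The marked side of the tile of $y$ forces $p'$ to be a seven, and that of the tile of $y'$ forces $p$ to be a seven. This is impossible. Hence exactly one of $y,y'$ is a seven, and
\[
\text{every seven has the word $5756566$.}
\]

It follows that every edge between two sevens is the diagonal of a square tile, and that the word $757757$ does not occur.

Let $x$ be a six with the word $757666$, and let $b$ be the middle one of its three sixes. The other two have $766$ in their words. By \eqref{word6} they also have the word $757666$, again with $b$ in the middle. Continuing around $b$, we obtain a dodecagon triangulated as in Section 2. Every connected component of sixes contains a vertex whose word is not $666666$. So all tiles are squares, hexagons, octagons or dodecagons.

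Each five or seven is a corner of one square and of two larger tiles. At a seven, one of the larger tiles contains one petal and the other contains two. Draw an arrow across their common side, from the former to the latter. All arrows leave a hexagon, all arrows enter a dodecagon, and around an octagon they enter and leave alternately. In particular, one of the two larger tiles at a five is a hexagon or an octagon.

We need one more estimate. Suppose that all fives have radius at most $R$. The largest radius $r$ of a six in a $k$-gon then satisfies $A_k(r,R)\ge2\pi$, by monotonicity of the angles. For $k=12$ we use here that the central disc cannot be larger than all its petals.

By \eqref{lower} we may take $R=0.67$. Since
\begin{gather*}
A_6(0.846,0.67)<352^\circ,\qquad A_8(0.846,0.67)<359.9^\circ,\\
A_{12}(0.87,0.67)<359.95^\circ,
\end{gather*}
the two sixes adjacent to any five have radii at most $0.846$ and $0.87$. As
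\[
A_5(0.659;\,0.846,\,0.87)<359.95^\circ,
\]
we may in fact take $R=0.659$. Finally,
\begin{gather*}
A_6(0.804,0.659)<359.8^\circ,\qquad A_8(0.84,0.659)<359.8^\circ,\\
A_5(0.648;\,0.804,\,0.84)<359.8^\circ.
\end{gather*}
So no five lies on both a hexagon and an octagon, and these two kinds of tile never share a side.

The four larger tiles around a square form a cycle, with an arrow between consecutive members. If an octagon occurs in the cycle, one of its two arrows there enters it. That arrow cannot come from a hexagon or a dodecagon, so it comes from an octagon. Following the arrows backward, we see that all four tiles are octagons.

By connectedness, either all the larger tiles are octagons or none is. In the second case every arrow runs from a hexagon to a dodecagon. Thus the tiles have vertex type $(4.8.8)$ everywhere or $(4.6.12)$ everywhere.

Replacing the tiles by regular polygons gives a complete, simply connected flat surface. By the classification of Archimedean tilings \cite[Section 2.1]{GS}, we obtain the usual tiling of that type. The nerve is therefore $T_1$ or $T_2$. By the uniqueness observed in Section 3, the packing is similar to $\mathcal P_1$ or $\mathcal P_2$. This proves the theorem.

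\section{Remark}

The theorem implies that triangulated packings of the round sphere with ratio at least $0.648$ have boundedly many discs. Otherwise take a sequence with more and more discs. After rescaling about arbitrarily chosen vertices, a subsequence converges to one of our three packings. So far enough along the sequence all degrees are $5$, $6$ or $7$, every five is adjacent to three sevens, and every seven to three fives. Fives and sevens are then equal in number, whereas Euler's formula requires twelve more fives.

The constant $0.648$ cannot be lowered to Fejes T\'oth's value $0.6375\dots$ with the list remaining finite, since there are infinitely many packings of that ratio; see \cite{K,F}. We have not determined whether any triangulated packing has ratio strictly between these two numbers.

\end{document}
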